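# ON OPTIMAL VARIANCE ESTIMATION FOR STRONGLY MIXING RANDOM FIELDS

Claude

*Autonomous unpublished manuscript*

We determine how accurately the limiting variance of a sample mean can be estimated from $N$ observations of a stationary random field on $\mathbb Z^d$, given only a bound on the $p$th moment and a strong mixing rate $k^{-a}$. With $s=a(1-2/p)-d>0$, the minimax rate is exactly $N^{-a/(2a+d)}+N^{-s/(a+d)}$. When $2s>a$, every estimator that is quadratic in the data misses this rate by a power of $N$. This includes subsampling, block bootstrap and lag window estimators, whatever their block size, block shape or kernel. The optimal rate is attained by a new estimator, in which a large subsample is used only if its standardized sum is large. A data-driven version loses a logarithmic factor, and we show that in general this loss cannot be avoided. The results hold in every dimension and require no regularity of the boundary of the sampling region.

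**1. Introduction.** This article concerns the best accuracy with which a standard error can be estimated from weakly dependent data. We observe a stationary random field at $N$ sites of $\mathbb Z^d$. The parameter is the limit $\tau^2$ of $N$ times the variance of the sample mean. Time series are the case $d=1$.

Subsampling estimates $\tau^2$ from the variability of the statistic over small subregions. Carlstein (1986) and Künsch (1989) developed block methods for time series, Hall, Horowitz and Jing (1995) studied the choice of block length, and Sherman (1996) treated planar regions. Nordman and Lahiri (2004) found the subsample size that minimizes the mean square error (MSE) for spatial regions of many shapes. At that size the error has order $N^{-1/(d+2)}$.

Lag window estimators [Newey and West (1987), Andrews (1991)] can converge faster. The flat-top windows of Politis and Romano (1995, 1996) benefit from any polynomial decay of the covariances. All these methods are commonly justified by a moment bound and a strong mixing rate. It is therefore natural to ask what accuracy these two assumptions permit, and which method achieves it.

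The lower bounds known to us concern a different model. For Gaussian processes with a spectral density of smoothness $s$, the optimal rate is $N^{-s/(2s+d)}$, and lag windows attain it. See Samarov (1977) and Bentkus (1985) for time series, and Kartsioukas, Stoev and Hsing (2023) for random fields. Without a quantitative restriction on the dependence, uniform estimation is impossible [Pötscher (2002)].

Now suppose that the $p$th moment is bounded and that the mixing coefficients decay like $k^{-a}$. The covariances at lags beyond $\ell$ then sum to $O(\ell^{-s})$, where
$$s=a(1-2/p)-d,$$
and this bound is sharp. One might conclude that $N^{-s/(2s+d)}$ is again the optimal rate, once there are enough moments. We show that it is not. The minimax rate is
$$r_N=\max\{N^{-a/(2a+d)},\;N^{-s/(a+d)}\}.\tag{1.1}$$
If $2s>a$, then $N^{-s/(2s+d)}$ is the best rate for quadratic estimators only, and it is slower than $r_N$ by a power of $N$. Table 1 gives some values.

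TABLE 1. *Exponents $e$ in the error rate $N^{-e}$*

| $d$ | $a$ | $p$ | Classical subsampling at its optimal size | Best quadratic estimator | Minimax |
|---|---|---|---|---|---|
| 1 | 3 | $\infty$ | 1/3 | 2/5 | 3/7 |
| 2 | 5 | $\infty$ | 1/4 | 3/8 | 5/12 |
| 2 | 12 | 8 | 1/4 | 7/16 | 6/13 |
| 3 | 7 | $\infty$ | 1/5 | 4/11 | 2/5 |

The gap arises because dependence at distance $\ell$ has two possible sources. Subsample sums of ordinary size may be slightly correlated, and mixing limits this contribution to $O(\ell^{-a})$. There may also be rare clusters of diameter $\ell$. These can contribute as much as $\ell^{-s}$, but they produce conspicuously large sums. A quadratic estimator can account for the clusters only by using large subsamples everywhere, and it then pays for the noise in all of them. Our estimator uses large subsamples only where the sums are large, so the subsample size is chosen locally by the data.

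Several ingredients are borrowed. The unclipped form of the estimator is a flat-top estimator, and its decomposition into separated dyadic cubes is that of Greengard and Rokhlin (1987). Clipping large values is a standard protection against heavy tails; see Xu, Guerrier, Li and Ke (2026) for autocovariances. Prause and Steland (2018) discard small sample autocovariances, whereas we discard the ordinary part of individual subsample sums. We also use the median device of Nemirovsky and Yudin (1983), the selection rule of Lepski (1990) and the two-point argument of Brown and Low (1996). Our cluster example is in the spirit of the counterexamples to the central limit theorem in Doukhan, Massart and Rio (1994).

Section 2 defines the estimator and states the assumptions. Section 3 gives the minimax rate, and Section 4 the bound for quadratic estimators. Examples follow in Section 5, and empirical choice of the subsample size in Section 6. Upper bounds are proved in Section 7 and lower bounds in Section 8.

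**2. Variance estimators via multiscale subsampling.**

2.1. *The sampling structure.* Let $\{Z(\mathbf t):\mathbf t\in\mathbb Z^d\}$ be a real, strictly stationary field with unknown mean $\mu$ and covariances $\sigma(\mathbf k)=\operatorname{Cov}(Z(\mathbf 0),Z(\mathbf k))$. It is observed on a set $R$ of $N$ sites, with sample mean $\bar Z$. Put
$$\tau^2=\sum_{\mathbf k\in\mathbb Z^d}\sigma(\mathbf k),\qquad \tau_N^2=N\operatorname{Var}(\bar Z).$$
Distances and diameters refer to the maximum norm $\|\mathbf k\|$. For a random variable, $\|\cdot\|_r$ is the $L^r$ norm. A *box* is a product of integer intervals. We write $[x]_u=\max\{-u,\min(x,u)\}$.

2.2. *Subsampling design and variance estimators.* For $\ell\in\{1,2,4,\dots\}$ and $\mathbf i\in\mathbb Z^d$, let
$$Q_\ell(\mathbf i)=\ell\mathbf i+\{1,\dots,\ell\}^d,\qquad \hat X_\ell(\mathbf i)=\ell^{-d/2}\sum_{\mathbf t\in Q_\ell(\mathbf i)}(Z(\mathbf t)-\bar Z).$$
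Let $J_\ell$ be the set of $\mathbf i$ such that $Q_\ell(\mathbf i+\mathbf v)\subset R$ whenever $\|\mathbf v\|\le3$. For arrays $V,W$ indexed by $J_\ell$, a bar denotes the average over $J_\ell$, and $\operatorname{cov}(V,W)=\overline{VW}-\overline V\,\overline W$.

The estimator has one tuning parameter $\varepsilon$, the intended accuracy. The base subsample volume and the set of scales are
$$b=N\varepsilon^2,\qquad \mathcal L=\{\ell\in\{1,2,4,\dots\}:\ell^d\le\max(b,1/\varepsilon)\}.$$
For $\ell\in\mathcal L$, define
$$\rho_\ell=\ell^d/b,\qquad U_\ell=(\varepsilon N/\ell^d)^{1/2},\qquad \lambda_\ell=\begin{cases}0,&\rho_\ell\le1,\\ \min(\rho_\ell,U_\ell),&\rho_\ell>1,\end{cases}$$
and
$$\hat\Gamma_\ell(\mathbf v)=\operatorname{cov}\big([\hat X_\ell(\cdot)]_{U_\ell},[\hat X_\ell(\cdot+\mathbf v)]_{U_\ell}\big)-\operatorname{cov}\big([\hat X_\ell(\cdot)]_{\lambda_\ell},[\hat X_\ell(\cdot+\mathbf v)]_{\lambda_\ell}\big).\tag{2.1}$$
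Let $\mathcal V_1=\{\mathbf v:\|\mathbf v\|\le3\}$, and let $\mathcal V_\ell=\{\mathbf v:2\le\|\mathbf v\|\le3\}$ for $\ell\ge2$. With $w(\mathbf v)=2^{-\#\{j:\,|v_j|=3\}}$, the estimator is
$$\hat\tau^2(\varepsilon)=\sum_{\ell\in\mathcal L}\ \sum_{\mathbf v\in\mathcal V_\ell}w(\mathbf v)\,\hat\Gamma_\ell(\mathbf v).\tag{2.2}$$

The subtraction in (2.1) is the essential feature. Apart from centering, a pair of subsamples whose volume is $\rho>1$ times the base volume contributes only if one of the two standardized sums exceeds $\rho$ in absolute value. The upper level $U_\ell$ limits the influence of any one pair to order $\varepsilon$.

We also use a median version. Let $n$ be the side of a largest cube in $R$, let $j\ge1$ be an integer, and put $n'=\lfloor n/(2j)\rfloor$. Inside that cube, place $K=j^d$ cubes of side $n'$ on a regular grid with spacing $2n'$. Compute (2.2) on each of them, treating it as a sampling region with $N'=(n')^d$ sites. Let $\tilde\tau_K^2(\varepsilon)$ be the median of the $K$ values, projected onto $[0,\log N]$.

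2.3. *Assumptions.* For $T\subset\mathbb Z^d$, let $\mathcal F(T)$ be generated by $\{Z(\mathbf t):\mathbf t\in T\}$, and put
$$\tilde\alpha(T_1,T_2)=\sup\{|P(E_1\cap E_2)-P(E_1)P(E_2)|:E_i\in\mathcal F(T_i)\}.$$
Let $\alpha(k,l)$ be the supremum of $\tilde\alpha(T_1,T_2)$ over boxes at distance at least $k$ with at most $l$ sites along each side. Fix positive constants $A,B,c_0,a$, and fix $p\in(2,\infty]$ and $\nu\ge d-1$. We read $1/p$ as $0$ when $p=\infty$.

ASSUMPTIONS.

A.1. $R$ contains a cube with at least $c_0N$ sites and lies in a cube with at most $N/c_0$ sites.

A.2. $\|Z(\mathbf 0)\|_p\le B$.

A.3. $\alpha(k,l)\le Ak^{-a}(l/k)^\nu$ for $l\ge k\ge1$.

A.4. $s=a(1-2/p)-d>0$.

Let $\mathcal P$ be the class of stationary fields satisfying A.2 and A.3. Throughout, A.1 and A.4 are in force and $N$ is sufficiently large. The threshold for $N$, and the positive constants $c$ and $C$, depend only on $d$ and the fixed quantities above unless stated otherwise.

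Assumption A.1 holds for the inflated regions of Nordman and Lahiri (2004). It allows arbitrary holes and missing sites outside one cube. For $d=1$ and $\nu=0$, Assumption A.3 is the usual bound on Rosenblatt's coefficient. For $d\ge2$, it lets the coefficient grow with the area of the facing sides, and $\nu$ may be arbitrarily large.

**3. Minimax rates.** We begin with the risk of (2.2).

THEOREM 3.1. *There is a constant $C_0$ such that, whenever $r_N\le\varepsilon\le1/\log N$,*
$$\sup_{\mathcal P}\mathrm E|\hat\tau^2(\varepsilon)-\tau^2|\le C_0\,\varepsilon.$$

The next theorem is the main result.

THEOREM 3.2. *With the infima taken over all estimators $T$,*
$$c\,r_N\le\inf_T\sup_{\mathcal P}\mathrm E|T-\tau^2|\le\inf_T\sup_{\mathcal P}\{\mathrm E(T-\tau^2)^2\}^{1/2}\le C\,r_N.$$
*The upper bound is attained by $\tilde\tau_K^2(r_{N'})$ with $K=5^d$. The same inequalities hold with $\tau_N^2$ in place of $\tau^2$.*

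REMARK 3.1. The last assertion needs a separate argument. Edge effects can make $\tau_N^2-\tau^2$ of order $N^{-1/d}$ even on a cube, and for $d\ge3$ this may be much larger than $r_N$.

REMARK 3.2. Assumption A.4 is necessary. If $s\le0$, the construction in Section 8.2 shows that no estimator is uniformly consistent, even over the members of $\mathcal P$ with finite dependence range.

**4. Quadratic estimators.** Call an estimator *quadratic* if it has the form
$$T=m_0+\sum_{\mathbf t\in R}m_{\mathbf t}Z(\mathbf t)+\sum_{\mathbf t,\mathbf u\in R}M_{\mathbf t\mathbf u}Z(\mathbf t)Z(\mathbf u),\tag{4.1}$$
with nonrandom coefficients and $M$ symmetric. Its lag weights are $W(\mathbf k)=\sum_{\mathbf t}M_{\mathbf t,\mathbf t+\mathbf k}$. For the sample mean, this class contains overlapping and nonoverlapping subsample estimators of every size and shape. It also contains the usual block bootstrap variances, all lag window estimators, and their linear combinations.

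THEOREM 4.1. (a) *Every quadratic estimator satisfies*
$$\sup_{\mathcal P}\mathrm E|T-\tau^2|\ge cN^{-s/(2s+d)}.$$

(b) *There is a single field in $\mathcal P$, depending on $N$, at which $\mathrm E|T-\tau^2|\ge cN^{-s/(2s+d)}$ for all quadratic estimators with $m_0=0$ and $\sup_{\mathbf k}W(\mathbf k)\le1$.*

(c) *If $2s>a$, the order in* (a) *is attained by a quadratic estimator.*

Suppose that $2s>a$, or equivalently that $a(1-4/p)>2d$. Since $s<a$, the exponent $s/(2s+d)$ is then strictly smaller than both exponents in (1.1). Hence all quadratic estimators are suboptimal. Part (b) shows that, for kernels bounded by one, the loss remains even if the kernel and bandwidth are chosen with full knowledge of the distribution.

**5. Examples.**

EXAMPLE 1. For bounded time series with mixing rate $k^{-a}$, the minimax rate is $N^{-(a-1)/(a+1)}$ when $1<a\le1+\sqrt2$, and $N^{-a/(2a+1)}$ when $a\ge1+\sqrt2$. For every $a>2$, the best quadratic rate is the slower $N^{-(a-1)/(2a-1)}$.

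EXAMPLE 2. Nordman and Lahiri (2004) bound the mixing coefficient of arbitrary sets in terms of their cardinality. A polynomial version of their assumption is
$$\tilde\alpha(T_1,T_2)\le A\operatorname{dis}(T_1,T_2)^{-a'}\max(|T_1|,|T_2|)^\kappa.\tag{5.1}$$
This implies A.3 with $a=a'-d\kappa$ and $\nu=\max(d\kappa,d-1)$, so our upper bounds apply whenever A.4 holds.

Suppose that $0\le\kappa\le1$ and $2s\ge a+d$. The second inequality holds under the conditions of their Theorem 3.1. Then the minimax rate over the fields satisfying A.2 and (5.1) is exactly $N^{-a/(2a+d)}$. If also $\kappa=1$ and $p<\infty$, no quadratic estimator improves on $N^{-s'/(2s'+d)}$, where $s'=a'(1-2/p)-d<a$. These lower bounds are verified in Section 8.4.

EXAMPLE 3. In the smooth function model, $Z$ is vector valued and the statistic is $H(\bar Z)$. Its asymptotic variance is $\nabla H(\mu)'\Sigma\nabla H(\mu)$, where $\Sigma$ is the limiting covariance matrix. Applying (2.2) to sums and differences of coordinates gives $\hat\Sigma=\Sigma+O_P(r_N)$. If $\nabla H$ is Lipschitz near $\mu$, then $\nabla H(\bar Z)'\hat\Sigma\nabla H(\bar Z)$ also has error $O_P(r_N)$.

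**6. Empirical subsample size determination.** The estimator depends on the unknown $a$ and $p$ only through the choice of $\varepsilon$. To make this choice from the data, take $K=\lfloor(\tfrac13\log N)^{1/d}\rfloor^d$. Let $\mathcal E$ consist of the powers of two in $[(N')^{-1/2},1/\log N']$. For a number $\omega>0$, set
$$\hat\varepsilon=\min\{\varepsilon\in\mathcal E:|\tilde\tau_K^2(\varepsilon)-\tilde\tau_K^2(\varepsilon')|\le2\omega\varepsilon'\text{ for all }\varepsilon'\in\mathcal E,\ \varepsilon'\ge\varepsilon\}.$$

THEOREM 6.1. *Let $C_0$ be the constant of Theorem 3.1 for $c_0=1$. If $\omega\ge e^{12}C_0$, then*
$$\sup_{\mathcal P}\{\mathrm E(\tilde\tau_K^2(\hat\varepsilon)-\tau^2)^2\}^{1/2}\le C\omega\,r_{N/\log N}.$$

If $\omega$ tends to infinity, however slowly, the same estimator satisfies this bound for every class $\mathcal P$. A large fixed $\omega$ serves for any finite family of classes.

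THEOREM 6.2. *Let $\delta>0$. Suppose that $\mathrm E|T-\tau^2|\le N^{-a/(2a+d)-\delta}$ when the observations are independent symmetric signs $\pm B$. Then, with $c$ and the threshold for $N$ depending also on $\delta$,*
$$\sup_{\mathcal P}\mathrm E|T-\tau^2|\ge c\,(\log N/N)^{a/(2a+d)}.$$

Independent signs belong to every class with moment bound $B$. So when the first term in (1.1) dominates, $r_{N/\log N}$ is the exact rate for an estimator that must also adapt to a class with a faster rate. We do not know whether the logarithm is needed when the second term dominates. We have not tried to optimize constants.

**7. Proofs for upper bounds.** The only mixing inequality needed is Davydov's [Doukhan (1994), Theorem 3, page 9].

LEMMA 7.1. *If $V_i$ is $\mathcal F(T_i)$-measurable, $r_i\in[1,\infty]$ and $1/r_1+1/r_2\le1$, then*
$$|\operatorname{Cov}(V_1,V_2)|\le8\,\tilde\alpha(T_1,T_2)^{1-1/r_1-1/r_2}\|V_1\|_{r_1}\|V_2\|_{r_2}.$$

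In particular,
$$|\sigma(\mathbf k)|\le C(1+\|\mathbf k\|)^{-d-s}.\tag{7.1}$$

Assume that $r_N\le\varepsilon\le1/\log N$. Fix $\ell\in\mathcal L$ and $\mathbf v\in\mathcal V_\ell$, write $m=N/\ell^d$, and drop the subscript from $\rho$, $U$ and $\lambda$. Since $\varepsilon\ge N^{-1/2}$, we have $\ell^d\le\max(N/\log^2N,N^{1/2})$. Thus $|J_\ell|\ge cm$ by A.1.

To treat $\tau_N^2$ as well, we allow partial cubes. For arbitrary $D,D'\subset Q_\ell(\mathbf 0)$, put
$$X(\mathbf i)=\ell^{-d/2}\sum_{\mathbf t\in\ell\mathbf i+D}(Z(\mathbf t)-\mu),\qquad Y(\mathbf i)=\ell^{-d/2}\sum_{\mathbf t\in\ell(\mathbf i+\mathbf v)+D'}(Z(\mathbf t)-\mu).$$
Let $\hat X,\hat Y$ be the same sums centered at $\bar Z$, and let $\hat\Gamma$ be (2.1) computed from them. Inside expectations we omit $\mathbf i$. By (7.1) and A.2,
$$\|X\|_2+\|Y\|_2\le C,\qquad\|X\|_p+\|Y\|_p\le C\ell^{d/2}.\tag{7.2}$$
The mixing coefficient between $X$ and $Y$ is at most $C\ell^{-a}$. This follows from A.3 for $\ell\ge2$ and is trivial for $\ell=1$.

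LEMMA 7.2. *Let $\psi(\mathbf i)$ be a fixed function of $(X(\mathbf i),Y(\mathbf i))$, and let $r\in(2,\infty]$ satisfy $a(1-2/r)>d$. Then*
$$\operatorname{Var}(\overline\psi)\le Cm^{-1}\{\mathrm E\psi^2+\ell^{-a(1-2/r)}\|\psi\|_r^2\},$$
*where $C$ may depend on $r$.*

PROOF. We have $\operatorname{Var}(\overline\psi)\le|J_\ell|^{-1}\sum_{\mathbf i\in\mathbb Z^d}|\operatorname{Cov}(\psi(\mathbf 0),\psi(\mathbf i))|$. Terms with $\|\mathbf i\|<8$ are at most $\mathrm E\psi^2$. For $\|\mathbf i\|\ge8$, the two variables depend on boxes of side at most $4\ell$ at distance at least $\|\mathbf i\|\ell/2$. Lemma 7.1 bounds their covariance by $C(\|\mathbf i\|\ell)^{-a(1-2/r)}\|\psi\|_r^2$, which is summable. □

The next lemma controls the tails of the subsample sums.

LEMMA 7.3. *Suppose that $3s>a+d$. Then $s>d$, $a>2d$ and*
$$\beta:=\min\{2,\ s/d,\ 2s/(a-s)\}>1.$$
*Moreover, $\mathrm E(|X|-x)_+^2\le Cx^{-\beta}$ for $x\ge1$, and the same holds for $Y$.*

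PROOF. The first assertions follow from $a\ge s+d$. Put $y=x^{\beta/s}$ and $L=By^{a/p}$. Split $Z$ into $Z'=[Z]_L$ and $Z''=Z-Z'$, and write $X=X'+X''$ for the corresponding centered sums.

By A.2, $\mathrm E(Z'')^2\le B^2y^{-d-s}$; if $p=\infty$, then $Z''=0$. Together with Lemma 7.1, this gives
$$\mathrm E(X'')^2\le C\sum_{\mathbf k}\max(y,\|\mathbf k\|)^{-d-s}\le Cy^{-s}.$$

Next let $q=\min\{4,p(1-2d/a)\}$, $r=4p/q$ and $V=Z'-\mathrm EZ'$. Then $r\ge\max(p,4)$ and $a(1-4/r)\ge2d$. Interpolating between $L^p$ and $L^\infty$,
$$\|V\|_r^4\le CL^{4-q}\le Cy^{(a-2s)_+}.$$

We bound $\mathrm E(X')^4$ by the standard largest-gap argument [cf. Doukhan and Louhichi (1999)]. Four sites of diameter $j\ge1$ can be split along one coordinate into two nonempty groups. These lie in boxes of side at most $j+1$ at distance at least $\max(1,j/3)$. By Lemma 7.1, the expected product of $V$ over the four sites differs from the product of the two group expectations by at most $C\|V\|_r^4(1+j)^{-2d}$.

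The product of the group expectations vanishes unless both groups are pairs. The covariances of $V$ satisfy (7.1), so such products contribute at most $C\ell^{2d}$ in total. A cube of side $\ell$ contains at most $C\ell^d(1+j)^{3d-1}$ quadruples of diameter $j$. Including $j=0$, we obtain
$$\mathrm E(X')^4\le C+C\ell^{-d}\|V\|_r^4\sum_{j=0}^{\ell}(1+j)^{d-1}\le Cy^{(a-2s)_+}.$$

Finally, $(|X|-x)_+\le (X')^2/x+|X''|$. Hence
$$\mathrm E(|X|-x)_+^2\le C\{x^{-2}y^{(a-2s)_+}+y^{-s}\}\le Cx^{-\beta},$$
by the definition of $\beta$. □

PROPOSITION 7.1. *There are numbers $e_\ell$, not depending on $\mathbf v$, $D$, $D'$ or the field in $\mathcal P$, such that*
$$\mathrm E|\hat\Gamma-\operatorname{Cov}(X,Y)|\le e_\ell,\qquad\sum_{\ell\in\mathcal L}e_\ell\le C\varepsilon.$$

PROOF. *Step 1: Exponents.* Put $\gamma=(a+d)/(d+a/p)$. Direct calculation gives
$$1-2/\gamma=s/(a+d)>0,\qquad a(1-\gamma/p)=(\gamma-1)d>d.$$
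We can therefore fix a finite $q_0>\gamma$ with $a(1-q_0/p)>d$, and with $q_0\le4$ if $\gamma<4$.

Let $u=(\varepsilon N)^{1/2}$ and $\xi_\ell=\ell^{d+a/p}$. The inequality $\varepsilon\ge N^{-s/(a+d)}$ says that $u^\gamma\ge N$, or $u^{2-\gamma}\le\varepsilon$. Since $\xi_\ell^\gamma=\ell^{a+d}$ and $U=u\ell^{-d/2}$,
$$\Lambda(q):=U^{2-q}\ell^{dq/2-a(1-q/p)}=u^{2-q}\xi_\ell^{q-\gamma}\le\varepsilon(\xi_\ell/u)^{q-\gamma}.\tag{7.3}$$
Set $\theta_\ell=\min\{(\xi_\ell/u)^{2-\gamma},(\xi_\ell/u)^{q_0-\gamma}\}$. As $2<\gamma<q_0$, we have $\theta_\ell\le1$ and $\sum_\ell\theta_\ell^{1/2}\le C$, the sum being over dyadic $\ell$.

If some $\ell\in\mathcal L$ has $\rho>1$, then $1/\varepsilon>N\varepsilon^2$. In that case $N^{-s/(a+d)}\le\varepsilon<N^{-1/3}$, so $3s>a+d$ and Lemma 7.3 applies. Put $h=1$ if $\rho\le1$, and $h=\rho^{-\beta/2}$ if $\rho>1$. Because $\ell^d=\rho b\ge\rho$ and $\beta\le s/d$, in both cases
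$$\ell^{-s}\le h^2.\tag{7.4}$$

*Step 2: Bias.* Let
$$\Gamma^*=\operatorname{Cov}([X]_U,[Y]_U)-\operatorname{Cov}([X]_\lambda,[Y]_\lambda).$$
For $q\in[2,q_0]$, we have $|X-[X]_U|\le U^{2-q}|X|^{q-1}$, and likewise for $Y$. Lemma 7.1 with exponents $p/(q-1)$ and $p$, together with (7.2), gives
$$|\operatorname{Cov}(X,Y)-\operatorname{Cov}([X]_U,[Y]_U)|\le C\Lambda(q).$$
Lemma 7.1 for bounded variables gives $|\operatorname{Cov}([X]_\lambda,[Y]_\lambda)|\le C\lambda^2\ell^{-a}$. Taking the better of $q=2$ and $q=q_0$,
$$|\Gamma^*-\operatorname{Cov}(X,Y)|\le C\{\varepsilon\theta_\ell+\rho^2\ell^{-a}I_{\{\rho>1\}}\}.\tag{7.5}$$

If $\lambda=U$, then $\hat\Gamma=\Gamma^*=0$, and (7.5) is the whole error. In Steps 3 and 4 we may thus assume that $\lambda=0$ or $\lambda=\rho>1$.

*Step 3: Fluctuation.* Let $f(x)=[x]_U-[x]_\lambda$. Then
$$\hat\Gamma=\operatorname{cov}(f(\hat X),[\hat Y]_U)+\operatorname{cov}([\hat X]_\lambda,f(\hat Y)),$$
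and $\Gamma^*$ decomposes in the same way. The two terms are handled identically, with $X$ and $Y$ interchanged. We consider $f(X)$ and $g(Y)$, where $g$ is either clipping function, and abbreviate them to $f$ and $g$.

Both functions are 1-Lipschitz, with $|f|\le\min\{(|X|-\lambda)_+,U\}$ and $|g|\le\min(|Y|,U)$. By (7.2) and Lemma 7.3, $\|f\|_2\le Ch$ and $\|g\|_2\le C$. Lemma 7.2 with $r=p$, and (7.4), give
$$\operatorname{Var}(\overline f)\le Ch^2/m,\qquad\operatorname{Var}(\overline g)+\operatorname{Var}(\overline{|g|})\le C/m.\tag{7.6}$$

Let $2\le q\le\min(4,q_0)$ and $r=2p/q$. The inequality $\min(|x|,U)\le U^{1-q/4}|x|^{q/4}$ shows that $f^2$, $g^2$ and $fg$ all have $L^r$ norm at most $CU^{2-q/2}\ell^{dq/4}$. By Lemma 7.1,
$$\mathrm Ef^2g^2\le \mathrm Ef^2\,\mathrm Eg^2+CU^2\Lambda(q).$$
Since $U^2/m=\varepsilon$, Lemma 7.2 yields
$$\operatorname{Var}(\overline{fg})\le C\{h^2/m+\varepsilon\Lambda(q)\}.\tag{7.7}$$
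If $\gamma<4$, the better of $q=2$ and $q=q_0$ gives $\varepsilon\Lambda(q)\le\varepsilon^2\theta_\ell$. If $\gamma\ge4$, the choice $q=4$ gives $\varepsilon\Lambda(4)=\xi_\ell^{4-\gamma}/N\le1/N$.

Now write
$$\operatorname{cov}(f,g)-\operatorname{Cov}(f,g)=(\overline{fg}-\mathrm Efg)-(\overline f-\mathrm Ef)\,\overline g-(\mathrm Ef)(\overline g-\mathrm Eg).$$
By (7.6), (7.7) and the Cauchy–Schwarz inequality,
$$\mathrm E|\operatorname{cov}(f,g)-\operatorname{Cov}(f,g)|\le C\{hm^{-1/2}+\varepsilon\theta_\ell^{1/2}+N^{-1/2}\}.\tag{7.8}$$

*Step 4: Estimation of the mean.* Let $\delta=\ell^{d/2}|\bar Z-\mu|$, so that $\|\delta\|_2\le Cm^{-1/2}$ by (7.1). Put $V=f(\hat X)-f(X)$ and $V'=g(\hat Y)-g(Y)$. Both are bounded by $\delta$ in absolute value. Replacing $X,Y$ by $\hat X,\hat Y$ changes $\operatorname{cov}(f,g)$ by
$$\operatorname{cov}(f,V')+\operatorname{cov}(V,V')+\operatorname{cov}(V,g).$$
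The first two terms are at most $\delta(\overline{f^2})^{1/2}$ and $\delta^2$ in absolute value.

For the third, let $I=I_{\{|X|\ge\lambda/2\}}$. If $I=0$ and $\delta\le1/2$, then $\lambda>1$ and both $X$ and $\hat X$ lie in $[-\lambda,\lambda]$, so $V=0$. Hence $|V|\le\delta(I+I_{\{\delta>1/2\}})$. With $\zeta=\big|\overline{|g|}-\mathrm E|g|\big|$, this gives
$$|\operatorname{cov}(V,g)|\le\overline{|Vg|}+\overline{|V|}\;\overline{|g|}\le\delta\,\overline{I|g|}+C\delta\,\overline I+C\delta^2+3\delta\zeta.$$

Chebyshev's inequality and $\beta\le2$ give $\mathrm EI\le Ch^2$. Lemma 7.1 with exponents $\infty$ and $p/2$, and (7.4), give
$$\mathrm EIg^2\le\mathrm EI\,\mathrm Eg^2+C\ell^{-s}\le Ch^2.$$
Also $\|\zeta\|_2\le Cm^{-1/2}$ by (7.6). By the Cauchy–Schwarz inequality, the expected absolute change is at most $C(hm^{-1/2}+m^{-1})$.

*Step 5: Summation.* By Steps 2–4, we may take
$$e_\ell=C\{hm^{-1/2}+m^{-1}+\varepsilon\theta_\ell^{1/2}+N^{-1/2}+\rho^2\ell^{-a}I_{\{\rho>1\}}\}.$$
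We check that each of the five terms sums to $O(\varepsilon)$.

1. The term $hm^{-1/2}$ equals $\varepsilon\rho^{1/2}$ for $\rho\le1$ and $\varepsilon\rho^{(1-\beta)/2}$ for $\rho>1$. Both series are geometric, since $\beta>1$.
2. We have $\sum m^{-1}\le2\max\{\varepsilon^2,1/(N\varepsilon)\}\le2\varepsilon$.
3. The third term was summed in Step 1.
4. There are $O(\log N)$ scales, and $N^{-1/2}\log N\le CN^{-a/(2a+d)}\le C\varepsilon$.
5. The last term equals $b^{-a/d}\rho^{2-a/d}$, and occurs only if $a>2d$. Its sum is therefore $O(b^{-a/d})$. The inequality $b^{-a/d}\le\varepsilon$ is equivalent to $\varepsilon\ge N^{-a/(2a+d)}$. □

7.1. *Proof of Theorem 3.1.* Let $\Gamma_\ell(\mathbf v)=\operatorname{Cov}(X,Y)$ for full cubes, and put $F_\ell=\sum_{\|\mathbf v\|\le1}\Gamma_\ell(\mathbf v)$. Then $F_\ell$ is $\ell^{-d}$ times the covariance between the sum over a cube of side $\ell$ and the sum over the concentric cube of side $3\ell$. It is thus a weighted sum of the $\sigma(\mathbf k)$, with weights in $[0,1]$ that equal one for $\|\mathbf k\|\le\ell$. By (7.1), $|F_\ell-\tau^2|\le C\ell^{-s}$.

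Splitting cubes of side $2\ell$ into cubes of side $\ell$ gives $F_{2\ell}=\sum_{\|\mathbf v\|\le3}w(\mathbf v)\Gamma_\ell(\mathbf v)$. With $\bar\ell=\max\mathcal L$, telescoping yields
$$\sum_{\ell\in\mathcal L}\sum_{\mathbf v\in\mathcal V_\ell}w(\mathbf v)\Gamma_\ell(\mathbf v)=F_{2\bar\ell}.$$
By Proposition 7.1, it remains to show that
$$\bar\ell^{\,-s}\le C\varepsilon.\tag{7.9}$$
If $s\ge d$, this follows from $(2\bar\ell)^d>1/\varepsilon$. If $s<d$, then $a\ge s+d>2s$. Hence $\varepsilon\ge N^{-s/(a+d)}\ge N^{-s/(2s+d)}$, which means $b^{-s/d}\le\varepsilon$. Now (7.9) follows from $(2\bar\ell)^d>b$. □

7.2. *Proof of the upper bounds in Theorem 3.2.* Let $r_{N'}\le\varepsilon\le1/\log N'$ and $x\ge C_0\varepsilon$. Let $E_i$ be the event that the estimate from the $i$th cube has error greater than $x$. By Theorem 3.1, $P(E_i)\le C_0\varepsilon/x$.

Any family of two or more of the $K$ cubes is split by a coordinate hyperplane into two nonempty families. These lie in boxes of side at most $n$ at distance at least $n'$. Induction on $|S|$ therefore gives
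$$P\Big(\bigcap_{i\in S}E_i\Big)\le\prod_{i\in S}P(E_i)+(|S|-1)\,\alpha(n',n).$$
The median has error greater than $x$ only if at least $K/2$ of these events occur. Projection does not increase the error, because $0\le\tau^2\le C\le\log N$. By A.3 and a union bound,
$$P(|\tilde\tau_K^2(\varepsilon)-\tau^2|>x)\le2^K\big\{(C_0\varepsilon/x)^{K/2}+CK^{1+(a+\nu)/d}N^{-a/d}\big\}.\tag{7.10}$$

Take $K=5^d$ and $\varepsilon=r_{N'}\le Cr_N$. Multiply (7.10) by $2x$ and integrate up to $\log N$. Since $K/2>2$ and $a>d$, the MSE is at most $C(r_N^2+N^{-a/d}\log^2N)\le Cr_N^2$.

We turn to $\tau_N^2$. Call two sites *neighbors at scale $\ell$* if the indices of the cubes $Q_\ell(\cdot)$ containing them are at distance at most one. Neighbors at scale $\ell$ are also neighbors at scale $2\ell$. Classify each pair of sites by the smallest dyadic $\ell\ge1$ for which they are neighbors at scale $2\ell$. This partitions the pairs that are neighbors at scale $2\bar\ell$ into products $Q_\ell(\mathbf i)\times Q_\ell(\mathbf i+\mathbf v)$, with $\ell\in\mathcal L$ and $\mathbf v\in\mathcal V_\ell$. Here $\mathcal L$ is the set of scales for $N'$ and $\varepsilon=r_{N'}$.

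All other pairs are more than $2\bar\ell$ apart. By (7.1) and (7.9), they contribute $O(\varepsilon)$ to $\tau_N^2=N^{-1}\sum_{\mathbf t,\mathbf u\in R}\sigma(\mathbf t-\mathbf u)$.

By stationarity, each product contributes $(\ell^d/N)\operatorname{Cov}(X,Y)$, where $D$ and $D'$ are the translated intersections of its two cubes with $R$. By A.1, at most $CN/\ell^d$ products at scale $\ell$ contribute. Replace each covariance by the corresponding $\hat\Gamma$, computed within one of the $K$ small cubes. By Proposition 7.1, the resulting estimator of $\tau_N^2$ has mean absolute error at most $C\varepsilon$. The median argument above now applies without change. □

7.3. *Proof of Theorem 6.1.* Let $\varepsilon_*$ be the smallest member of $\mathcal E$ with $\varepsilon_*\ge r_{N'}$. Then $\varepsilon_*\le2r_{N'}\le Cr_{N/\log N}$. Consider the event that $|\tilde\tau_K^2(\varepsilon)-\tau^2|\le\omega\varepsilon$ for all $\varepsilon\in\mathcal E$ with $\varepsilon\ge\varepsilon_*$. On this event $\hat\varepsilon\le\varepsilon_*$, so $|\tilde\tau_K^2(\hat\varepsilon)-\tau^2|\le3\omega\varepsilon_*$.

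For large $N$, we have $\frac14\log N\le K\le\frac13\log N$. Thus $2^K\le N^{1/4}$ and $(C_0/\omega)^{K/2}\le N^{-3/2}$. By (7.10), the complementary event has probability at most $(N^{-5/4}+N^{1/4-a/d})(\log N)^C$. The error never exceeds $\log N$. Moreover, $r_N^2\ge N^{-2a/(2a+d)}$, and $a/d-2a/(2a+d)\ge1/3$ because $a>d$. The complementary event therefore contributes $o(r_N^2)$ to the MSE. □

**8. Proofs for lower bounds.** Suppose that two fields $P_0,P_1\in\mathcal P$ have $\Delta=\tau_1^2-\tau_0^2>0$. For an estimator $T$, let $\mathcal R_i=\mathrm E_i|T-\tau_i^2|$ and $E=\{|T-\tau_1^2|<\Delta/2\}$. Then
$$\mathcal R_0\ge\tfrac12\Delta P_0(E),\qquad \mathcal R_1\ge\tfrac12\Delta\{1-P_1(E)\}.\tag{8.1}$$
We use two such pairs, one for each term in (1.1). In this section $\ell$ is any large integer, and $Q=\{1,\dots,\ell\}^d$.

8.1. *Weak correlation, and the proof of Theorem 6.2.* Let $1\le y=O(\log N)$, and put
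$$\ell=\lceil(N/y)^{1/(2a+d)}\rceil,\qquad\eta=\tfrac12\min(A,1)\,\ell^{-a}.$$
Let $G$ be the stationary centered Gaussian field with unit variance and correlations
$$\varrho(\mathbf k)=\eta\ell^{-d}\prod_{j=1}^d(1-|k_j|/\ell)_+,\qquad\mathbf k\ne\mathbf 0.$$
It is the sum of white noise and an independent moving average over $Q$. Let $P_1$ be the law of $B\operatorname{sign}G$, and let $P_0$ be the law of independent signs $\pm B$.

If $\Sigma$ is the covariance matrix of $G$ on a finite set, then $\Sigma-\mathrm{Id}$ has absolute row sums at most $\eta\le1/2$. For Gaussian vectors, the strong mixing coefficient is at most the largest canonical correlation [Kolmogorov and Rozanov (1960)]. Hence, for disjoint finite sets,
$$\tilde\alpha(T_1,T_2)\le2\eta\min\{1,\ \ell^{-d}\max(|T_1|,|T_2|)\}.\tag{8.2}$$
The coefficient vanishes at distances of $\ell$ or more. Thus $P_1\in\mathcal P$.

The covariances under $P_1$ are $(2B^2/\pi)\arcsin\varrho(\mathbf k)$. It follows that
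$$\Delta\ge c\eta\ge c(y/N)^{a/(2a+d)}.$$

Let $x_i\in[-1/2,1/2]$ be the eigenvalues of $\Sigma-\mathrm{Id}$ on $R$. Then $\sum x_i^2\le N\eta^2\ell^{-d}\le y$. Under white noise, the Gaussian likelihood ratio has second moment $\prod(1-x_i^2)^{-1/2}\le e^y$. The Cauchy–Schwarz inequality gives
$$P_1(E)^2\le e^yP_0(E).\tag{8.3}$$

With $y=1$, (8.1) and (8.3) show that $\max(\mathcal R_0,\mathcal R_1)\ge cN^{-a/(2a+d)}$.

For Theorem 6.2, take $y=(\delta/2)\log N$. The hypothesis and (8.1) give $P_0(E)\le CN^{-\delta}$. Then $P_1(E)\to0$ by (8.3), and so $\mathcal R_1\ge\Delta/4$. □

8.2. *Rare clusters, and the lower bound in Theorem 3.2.* Let $\eta=c_1\ell^{-a}$, where $c_1$ is a small constant. Let $\chi(\mathbf j)$, $\mathbf j\in\mathbb Z^d$, be independent, equal to $1$ and to $-1$ with probability $\eta\ell^{-d}/2$ each, and zero otherwise. Let $e=(e'+e'')/2$, where $e'$ and $e''$ are further independent fields of independent symmetric signs. Put
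$$V(\mathbf t)=\Big[\sum_{\mathbf j\in\mathbf t+Q}\chi(\mathbf j)\Big]_1,\qquad Z_0=\frac B2e,\qquad Z_1=\frac B2(e+\eta^{-1/p}V).$$
Both fields are stationary with mean zero. Both satisfy A.2, since $P(V(\mathbf t)\ne0)\le\eta$.

To check A.3 for $Z_1$, let $S=(T_1+Q)\cap(T_2+Q)$. If the variables $\chi(\mathbf j)$ with $\mathbf j\in S$ are replaced by zero, the fields on $T_1$ and $T_2$ become independent. The replacement changes anything with probability at most $\eta\ell^{-d}|S|$. Hence
$$\tilde\alpha(T_1,T_2)\le3\eta\ell^{-d}|S|.\tag{8.4}$$
The set $S$ is empty at distances of $\ell$ or more. For disjoint boxes of side at most $l$, we have $|S|\le\ell(l+\ell)^{d-1}$. So for $k<\ell$ and $l\ge k$,
$$\alpha(k,l)\le3\cdot2^{d-1}c_1k^{-a}(l/k)^{d-1}.$$
This proves A.3 when $c_1$ is small.

The covariances of $V$ are nonnegative, because increasing functions of independent variables are positively correlated [Esary, Proschan and Walkup (1967)]. They are at most $\eta$, and they vanish for $\|\mathbf k\|\ge\ell$.

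If $\|\mathbf k\|\le\ell/2$, the cubes $Q$ and $\mathbf k+Q$ share at least $(\ell/2)^d$ sites. Distinguish whether their union contains one nonzero $\chi(\mathbf j)$ or at least two. This gives
$$\mathrm EV(\mathbf 0)V(\mathbf k)\ge2^{-d}\eta(1-2\eta)-2\eta^2\ge c\eta.$$
Let $\sigma_*$ be the difference between the covariance functions of $Z_1$ and $Z_0$. Since $\eta^{1-2/p}$ is a constant multiple of $\ell^{-d-s}$, we have shown that
$$\sigma_*\ge0,\qquad\Delta=\sum_{\mathbf k}\sigma_*(\mathbf k)\ge c\ell^{-s},\qquad\Big\{\sum_{\mathbf k}\sigma_*(\mathbf k)^2\Big\}^{1/2}\le C\ell^{-s-d/2}.\tag{8.5}$$

Now take $\ell=\lceil N^{1/(a+d)}\rceil$. By A.1, $|R+Q|\le CN$. Thus $Z_0$ and $Z_1$ differ on $R$ with probability at most $Cc_1N\ell^{-a-d}$, which is at most $1/2$ for small $c_1$. Hence $P_1(E)\le P_0(E)+1/2$, and (8.1) gives
$$\max(\mathcal R_0,\mathcal R_1)\ge\Delta/8\ge cN^{-s/(a+d)}.$$
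Together with Section 8.1, this proves the lower bound for $\tau^2$.

For $\tau_N^2$, the covariance at lag $\mathbf k$ has weight $|R\cap(R+\mathbf k)|/N$. In both constructions, the differences of covariances are nonnegative and are supported on $\|\mathbf k\|<\ell=o(N^{1/d})$. There the weight is at least $c_0/2$ by A.1, so the same lower bounds follow. □

8.3. *Proof of Theorem 4.1.* Use the fields of Section 8.2 with $\ell=\lceil N^{1/(2s+d)}\rceil$. Let $\|M\|_F$ be the Frobenius norm of $M$.

Given $V$, the estimator (4.1) is a polynomial of degree at most two in the signs $e',e''$. Under either field, the coefficient of $e'(\mathbf t)e''(\mathbf u)$ is $B^2M_{\mathbf t\mathbf u}/8$. The conditional variance of $T$ is therefore at least $c\|M\|_F^2$.

A polynomial $\Phi$ of degree at most two in independent signs satisfies $\|\Phi\|_4\le3\|\Phi\|_2$ [Bonami (1970)]. By Hölder's inequality, $\|\Phi\|_2\le9\|\Phi\|_1$. Apply this conditionally to $T-\mathrm E(T\mid V)$, and use $\mathrm E|T-\mathrm E(T\mid V)|\le2\mathrm E|T-\tau^2|$. We get
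$$\min(\mathcal R_0,\mathcal R_1)\ge c\|M\|_F.\tag{8.6}$$

Each $W(\mathbf k)$ is a sum of at most $N$ entries of $M$, so $\sum_{\mathbf k}W(\mathbf k)^2\le N\|M\|_F^2$. By (8.5) and the choice of $\ell$,
$$\sum_{\mathbf k}\{1-W(\mathbf k)\}\sigma_*(\mathbf k)\ge c\ell^{-s}-C\ell^{-s-d/2}N^{1/2}\|M\|_F\ge c\ell^{-s}-C\|M\|_F.\tag{8.7}$$
The left side equals $(\tau_1^2-\mathrm E_1T)-(\tau_0^2-\mathrm E_0T)$, which is at most $\mathcal R_0+\mathcal R_1$. Combining this with (8.6) proves (a).

Under the conditions of (b), $\tau_1^2-\mathrm E_1T=\sum\{1-W(\mathbf k)\}\sigma_1(\mathbf k)$, where the covariance function $\sigma_1$ of $Z_1$ satisfies $\sigma_1\ge\sigma_*$. The left side of (8.7) is then at most $\mathcal R_1$, and (b) follows from (8.6).

For (c), use (2.2) without clipping, that is, with $U_\ell=\infty$ and $\lambda_\ell=0$, on the dyadic scales $\ell\le N^{1/(2s+d)}$. This estimator is quadratic and does not depend on the centering. Since $a(1-4/p)>2d$, Lemmas 7.1 and 7.2 with $r=p/2$ give
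$$\operatorname{Var}(\overline{XY})\le C(1+\ell^{a-2s})/m\le C/m.$$
Also $\mathrm E|\overline X\,\overline Y|\le C/m$, by Lemma 7.2. As in Section 7.1, the mean absolute error is at most $C\{(\bar\ell^{\,d}/N)^{1/2}+\bar\ell^{\,-s}\}\le CN^{-s/(2s+d)}$. □

8.4. *Verification of Example 2.* For $0\le\kappa\le1$, the right side of (8.2) is at most $A\ell^{-a-d\kappa}\max(|T_1|,|T_2|)^\kappa$. So the fields of Section 8.1 satisfy (5.1). When $2s\ge a+d$, we have $r_N=N^{-a/(2a+d)}$, and the upper and lower bounds match.

For $\kappa=1$, take $\eta=c_1\ell^{-a'}$ in Section 8.2. Since $|S|\le|T_1|\ell^d$, inequality (8.4) gives (5.1). The proof of Theorem 4.1(a) then applies with $s'$ in place of $s$. □
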